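\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\BR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\title[Necessity of the convex foliation condition]{Necessity of the convex foliation condition for the attenuated momenta ray transform in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact three dimensional manifold with strictly convex boundary, the existence of a strictly convex function is known to make the geodesic ray transform injective for every smooth, direction dependent attenuation. We prove a converse. If a non-trapping metric has no strictly convex function, then an arbitrarily small conformal change moves it into an open set of metrics for which uniqueness fails. For each of them there are a smooth positive attenuation and a nonzero smooth tensor field, of any prescribed order, whose attenuated momenta vanish up to any prescribed degree. Thus, outside a closed nowhere dense set of non-trapping metrics, the convex foliation condition is necessary and sufficient for uniqueness under all attenuations.
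\end{abstract}

\maketitle

\section{Introduction}

We ask in which geometries a source, or a symmetric tensor field, is determined by its attenuated integrals along geodesics, whatever the attenuation may be. Attenuations that depend on the direction of travel model anisotropic absorption in emission tomography \cite{SU}. They produce all smooth positive weights. Weighted ray transforms also appear when the boundary rigidity problem \cite{Michel} is reduced to a linear one \cite{SUV}.

For an isotropic attenuation in the plane the transform was inverted in \cite{ABK,Novikov}, and Fujiwara, Omogbhe, Sadiq and Tamasan \cite{FOST} recover a whole $m$-tensor from its first $m+1$ attenuated momenta. Uniqueness for functions persists on simple surfaces \cite{SaloUhlmann}. Without attenuation, tensor tomography on simple manifolds and on non-trapping surfaces is treated in the recent preprints \cite{Two,Surfaces}.

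For general smooth weights the answer depends on the dimension. Boman \cite{Boman} found a smooth positive weight in the plane whose transform is not injective. In $\BR^3$ this cannot happen, as one sees by restricting to small planar slices \cite{Finch,MQ}, although there are counterexamples with continuous weights \cite{GN}. Analytic and generic weights are studied in \cite{FSU}. On curved manifolds of dimension at least three, the method of Uhlmann and Vasy \cite{UV} gives injectivity for every smooth positive weight, provided that the manifold carries a strictly convex function; see Paternain, Salo, Uhlmann and Zhou \cite{PSUZ}. This is the form in which we take the convex foliation condition. A condition of this kind also underlies the lens rigidity theorem of \cite{SUV}. Amar \cite{Amar} recently showed that simple manifolds need not satisfy it, and reports independent examples by Lam, by Jia, and by Korshunov and Petrunin. These examples show where layer stripping stops. They do not say whether uniqueness stops there too.

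We prove that in dimension three it does, for all non-trapping metrics outside a nowhere dense set. The proof has a geometric and an analytic part. In the absence of a strictly convex function we find a totally convex body which is flat in some direction at each of its boundary points. Finitely many weak converging lenses then bend an entire plane of rays into the body at each such point. On any set with this property we place an oscillating source, and obtain the attenuation which hides it from a convex minimization along each ray. The dyadic layers in the source follow Boman's planar construction. The duality between convex functions and stationary measures, from which the geometric part starts, is known; see Harvey and Lawson \cite{HL} and the account of Jia's example in \cite{Amar}.

We do not settle Michel's boundary rigidity conjecture, and we obtain no characterization in dimensions above three. Our attenuations depend on the direction, so nothing is claimed about isotropic ones.

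\section{Statement of the main result}

Let $M$ be a compact connected manifold of dimension $n\ge2$ with boundary. We denote by $\G$ the set of smooth metrics on $M$ for which $\partial M$ is strictly convex and every geodesic reaches $\partial M$ in finite time. This set is open in the $C^2$ topology. Unless stated otherwise, we give it the $C^\infty$ topology. A function $\psi\in C^\infty(M)$ is \emph{strictly convex} if $\Hess\psi>0$ on $M$.

For $g\in\G$, let $SM$ be the unit tangent bundle and $\Gamma_-$ the set of strictly incoming unit vectors at $\partial M$. Each $z\in\Gamma_-$ starts a maximal geodesic $\gamma_z:[0,\tau(z)]\to M$. The function $\tau$ is smooth and bounded, and $(z,t)\mapsto\dot\gamma_z(t)$ is a diffeomorphism onto $SM\setminus S\partial M$. For a real valued attenuation $a\in C^\infty(SM)$ and a symmetric $m$-tensor field $\bbf$, $m\ge0$, the $k$-th attenuated moment is
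\begin{equation}\label{Iaf}
I_a^k\bbf(z):=\int_0^{\tau(z)}t^k\,e^{-\int_t^{\tau(z)}a(\dot\gamma_z(s))\,ds}\,
\langle\bbf(\gamma_z(t)),\dot\gamma_z(t)^m\rangle\,dt,\qquad z\in\Gamma_-.
\end{equation}
The simultaneous vanishing of $I_a^0\bbf,\dots,I_a^N\bbf$ does not depend on where the origin of $t$ is placed on each ray.

\begin{theorem}\label{main}
Let $n=3$ and $g\in\G$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(M,g)$ carries a strictly convex function.
\item[(ii)] For every metric in some neighbourhood of $g$, and every $a\in C^\infty(SM)$, the transform $I_a^0$ is injective on $C^\infty(M)$.
\item[(iii)] There are integers $m,N\ge0$ such that, for every metric in some neighbourhood of $g$ within its conformal class, and every positive $a\in C^\infty(SM)$, the momenta $I_a^0,\dots,I_a^N$ determine the smooth symmetric $m$-tensors supported in the interior of $M$.
\end{enumerate}
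\end{theorem}

The implication (i)$\Rightarrow$(ii) is due to \cite{UV,PSUZ}, and (ii)$\Rightarrow$(iii) is trivial. The new implication (iii)$\Rightarrow$(i) passes through the following notion.

\begin{definition}
A nonempty open set $U$ with $\overline U\cap\partial M=\emptyset$ is \emph{screened} if at each $x\in\partial U$ there is a hyperplane $\Pi_x\subset T_xM$ such that every maximal geodesic tangent to $\Pi_x$ at $x$ meets $U$.
\end{definition}

A disc in a surface is screened, with $\Pi_x$ the normal line. No bounded subset of Euclidean $3$-space is screened, as one sees at a point of its closure farthest from the origin.

\begin{theorem}\label{null}
Let $n\ge2$, $g\in\G$, and let $U$ be screened. For all integers $m,N\ge0$ there are a positive $a\in C^\infty(SM)$ and a smooth real symmetric $m$-tensor $\bbf\ne0$, supported in $\overline U$, such that
$I_a^0\bbf=\dots=I_a^N\bbf=0$.
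\end{theorem}

\begin{theorem}\label{geom}
Let $n=3$, and suppose that $g\in\G$ has no strictly convex function. Then there are an open set $U$ and a smooth function $\varphi\ge0$, supported in the interior of $M$, with the following property. For all small $\epsilon>0$, the set $U$ is screened for $e^{2\epsilon\varphi}g$, and for every metric in some $C^2$ neighbourhood of $e^{2\epsilon\varphi}g$.
\end{theorem}

The metrics with a strictly convex function form an open set. By Theorem \ref{geom}, every other metric in $\G$ lies in the closure of an open set of metrics having a screened set. Together with Theorem \ref{null} this gives a statement about individual metrics.

\begin{cor}\label{generic}
Let $n=3$. For every $g$ in an open and dense subset of $\G$, the transform $I_a^0$ is injective on $C^\infty(M)$ for all positive $a\in C^\infty(SM)$ if and only if $(M,g)$ carries a strictly convex function. The same holds within each conformal class, in particular for isotropic sound speeds in a Euclidean domain.
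\end{cor}

Conjugate points play no role here. For instance, the simple metric on the $3$-ball in \cite{Amar} contains a ball whose boundary is strictly concave in some direction at each point. That ball is screened, with $\Pi_x$ spanned by this direction and the normal.

\section{Estimates for an oscillating source on a screened set}\label{sec:est}

In this section and the next, $g\in\G$, a screened set $U$, and $N$ are fixed. We define the depth of a point and of a ray by
\[
d(x):=\dist(x,M\setminus U),\qquad h(z):=\max_t d(\gamma_z(t)).
\]
The function $h$ is continuous and compactly supported in $\Gamma_-$. We also regard it as a function on $SM$ which is constant along geodesics.

\begin{lemma}\label{phases}
There are $\delta\in(0,\frac12)$ and real functions $\phi_i,\chi_i\in C^\infty(M)$, $1\le i\le J$, such that $|d\phi_i|\le1$, such that $\sum_i\chi_i^2\ge1$ on $\{x\in\overline U:d(x)\le\delta\}$, and such that
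\begin{equation}\label{nonres}
|d\phi_i(\dot\gamma_z(t))|\ge\delta\quad\text{whenever } h(z)\le\delta\text{ and }\gamma_z(t)\in\supp\chi_i .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\partial U$ choose $\phi$ with $|d\phi|\le1$ and $\ker d\phi(x)=\Pi_x$. Since $h>0$ on the compact set $\Pi_x\cap S_xM$, there are a neighbourhood $V_x$ of $x$ and $\delta_x>0$ such that $h(v)>\delta_x$ for all unit vectors $v$ over $V_x$ with $|d\phi(v)|<\delta_x$. Take $\chi$ supported in $V_x$ and equal to $1$ near $x$. Finitely many of the sets $\operatorname{int}\{\chi=1\}$ cover $\partial U$, and they cover $\overline U\cap\{d\le\delta\}$ when $\delta$ is small. We also take $\delta$ below each of the corresponding $\delta_x$.
\end{proof}

By mollification we choose smooth functions $\psi_j$, $j\geq 1$, with
\[
\psi_j=1\text{ on }\{2^{-j-1}\le d\le2^{1-j}\},\qquad
\supp\psi_j\subset\{2^{-j-2}\le d\le2^{2-j}\},
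\]
and $\|\psi_j\|_{C^r}\le C_r2^{rj}$ for all $r$. Put
\[
\eps_j:=2^{-j^2},\qquad \lambda_{ij}:=(2/\delta)^{Jj+i}\ge4^j .
\]
Two frequencies with different indices differ by a factor of at least $2/\delta$. Fix $j_0$ with $2^{2-j_0}\le\delta/2$. Next let $L=4(N+1)$ and $\sigma_l=\frac\delta2+\frac{l\delta}{2L}$ for $0\le l\le L$. For $1\le l\le L$ take a smooth $\eta_l\ge0$ which is supported in $\{\sigma_{l-1}<d<\sigma_l\}$ and equals $1$ where $d$ lies in the middle third of this interval. Our source is
\begin{equation}\label{source}
f:=\sum_{j\ge j_0}\sum_{i=1}^J\eps_j\,\psi_j\,\chi_i\cos(\lambda_{ij}\phi_i)+\sum_{l=1}^L(-R)^l\eta_l ,
\end{equation}
where $R\ge1$ will be fixed in Proposition \ref{deep}. The series converges in every $C^r$ norm. Thus $f$ is smooth and supported in $\overline U$.

With $\bt=(1,t,\dots,t^N)$, we set
\begin{equation}\label{tail}
F(z,t):=f(\gamma_z(t)),\qquad T(z,s):=\int_s^{\tau(z)}\bt\,F(z,t)\,dt\in\BR^{N+1}.
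\end{equation}
The vector $T(z,s)$ collects the momenta of the part of the source lying beyond $\gamma_z(s)$.

We call a quantity depending on $j$ \emph{tempered} if it is $O(2^{Cj})$ for some $C$, and \emph{negligible} if it is $O(2^{-rj})$ for every $r$. All such bounds are uniform in $z$ and in the unit vectors $c\in\BR^{N+1}$ below, and $C$ may change from line to line. Derivatives in $z$ are taken in finitely many charts covering $\supp h$. Note that $\eps_{j-3}/\eps_j$ is tempered.

We use one fact about oscillatory integrals. If $b\in C_c^\infty(0,\tau)$, the real function $\Phi$ ranges over a bounded subset of $C^\infty$, and $|\Phi'|\ge\delta/2$ on $\supp b$, then $r$ integrations by parts give
\begin{equation}\label{ibp}
\Big|\int b\,e^{\mathrm i\lambda\Phi}\,dt\Big|\le C_r\lambda^{-r}\|b\|_{C^r}.
\end{equation}

\begin{prop}\label{shallow}
There are $C$ and $j_1$ such that, if $j\ge j_1$, $2^{-j}\le h(z)\le\delta$ and $|c|=1$, then $c\cdot T(z,\cdot)$ takes a negative value and
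\begin{equation}\label{lower}
\int_0^{\tau(z)}|c\cdot T(z,s)|\,ds\ge2^{-Cj}\eps_j .
\end{equation}
\end{prop}

\begin{proof}
Let $P(t)=c\cdot\bt$ and $G=c\cdot T(z,\cdot)$, so that $G'=-PF$. Let $t_0$ be the last time at which $d(\gamma_z(t))=2^{-j}$. Fix $\theta_0\in C_c^\infty(-1,1)$ with $\theta_0\ge0$, $\theta_0\not\equiv0$, and put $\theta(t)=\theta_0(2^{j+1}(t-t_0))$. Since $d$ is $1$-Lipschitz, $\supp\theta\subset(0,\tau(z))$, and there $2^{-j-1}\le d\le2^{1-j}$. Hence $\psi_j=1$ on this part of the ray. For large $j$, only the terms of the series in \eqref{source} with index $j'$, $|j'-j|\le3$, contribute to $F$ there.

Expand $F^2$ on $\supp\theta$. Its non-oscillating part is $\frac12\sum\eps_{j'}^2\psi_{j'}^2\chi_i^2\ge\frac12\eps_j^2$. Each other term has a phase $\lambda\Phi$ with $\lambda\ge4^{j-3}$, where either $\Phi=2\phi_i$, or $\Phi=\phi_i\pm\mu\phi_{i'}$ with $0<\mu\le\delta/2$. By \eqref{nonres} we have $|\Phi'|\ge\delta/2$ on the support of that term. By \eqref{ibp}, its contribution to $\eps_j^{-2}\int\theta^2P^2F^2$ is negligible. The Taylor coefficients of $P$ at $t_0$ have norm bounded below, so $\int\theta^2P^2\ge C^{-1}2^{-(2N+1)j}$. Thus, for large $j$,
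\[
2^{-Cj}\eps_j^2\le\int\theta^2(G')^2=-\int\theta G\,(2\theta'G'+\theta G'').
\]
Since $\eps_j^{-1}(2\theta'G'+\theta G'')$ is tempered, we obtain
\begin{equation}\label{L1}
\int\theta|G|\ge2^{-Cj}\eps_j,
\end{equation}
which implies \eqref{lower}.

On the other hand $\int\theta G=\int\Theta PF$, where $\Theta(t)=\int_0^t\theta$. By the choice of $t_0$ we have $d\le2^{1-j}$ on $\supp\Theta$, so only the terms with $j'\ge j-3$ occur. By \eqref{nonres} and \eqref{ibp}, each contributes $O(\eps_{j'}2^{-rj'})$ for every $r$. Hence $\eps_j^{-1}\int\theta G$ is negligible. In view of \eqref{L1}, $G$ cannot be nonnegative once $j$ is large.
\end{proof}

\begin{prop}\label{upper}
At the points $z$ with $h(z)\le2^{1-j}$, $j$ large, the function $\eps_j^{-1}T$ and each of its derivatives in $(z,s)$ are tempered, while
\[
\eps_j^{-1}\int_0^{\tau(z)}e^t\,\bt\,F(z,t)\,dt
\]
and each of its derivatives in $z$ are negligible.
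\end{prop}

\begin{proof}
The ray meets only the supports of the terms of the series with $j'\ge j-3$. The $C^r$ norm of their sum is $O(2^{C_rj}\eps_j)$, and they vanish near $\partial M$. This proves the first claim. For the second, apply $\partial_z^\alpha$ to the term with indices $i,j'$. The result is the real part of $\eps_{j'}\int be^{\mathrm i\lambda_{ij'}\phi_i(\gamma_z(t))}dt$, where $b$ is supported where $\gamma_z(t)\in\supp(\psi_{j'}\chi_i)$, and $\|b\|_{C^r}\le C_{r,\alpha}2^{(C_\alpha+r)j'}$. By \eqref{nonres} and \eqref{ibp} this is $O(\eps_{j'}2^{(C_\alpha-r)j'})$ for every $r$. It remains to sum over $i$ and $j'\ge j-3$.
\end{proof}

Neither proposition depends on $R$. The second sum in \eqref{source} serves the remaining rays.

\begin{prop}\label{deep}
If $R$ is large enough, then $c\cdot T(z,\cdot)$ takes a negative value whenever $h(z)>\delta$ and $|c|=1$.
\end{prop}

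\begin{proof}
Let $P,G$ be as above, and let $s_l$ be the last time at which $d(\gamma_z(t))=\sigma_l$. Then $s_L<\dots<s_0$, with gaps at least $\ell=\delta/(2L)$. Group the intervals $[s_l,s_{l-1}]$ into $N+1$ blocks of four consecutive ones. The interior of some block contains the real part of no complex root of $P$. On its two middle intervals each root $\zeta$ satisfies $|t-\zeta|\ge\ell$, and therefore $|t-\zeta|\ge C^{-1}(1+|\zeta|)$. Factoring $P$, we find that $|P|\ge\kappa$ on these two intervals, with $\kappa>0$ independent of $z$, $c$ and $R$. Since $P$ keeps its sign there, one of them satisfies
\begin{equation}\label{goodl}
(-1)^lP\le-\kappa\quad\text{on }[s_l,s_{l-1}].
\end{equation}
Along the ray, the functions $\eta_{l'}$ with $l'>l$ vanish for $t\ge s_l$, and $\eta_l$ vanishes for $t\ge s_{l-1}$. Moreover $\int_{s_l}^{s_{l-1}}\eta_l\,dt\ge\ell/3$. Hence
$G(s_l)\le-\kappa\ell R^l/3+CR^{l-1}$, which is negative for large $R$.
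\end{proof}

\section{Proof of Theorem \ref{null}}

We treat even $m$ first. Let $f$ be given by \eqref{source} with $R$ as in Proposition \ref{deep}, and let $\bbf$ be the symmetrization of $f\,g^{\otimes m/2}$. Then $\langle\bbf,\dot\gamma_z(t)^m\rangle=F(z,t)$. By Propositions \ref{shallow} and \ref{deep},
\begin{equation}\label{neg}
\min_s\,c\cdot T(z,s)<0\qquad\text{whenever }h(z)>0\text{ and }c\ne0 .
\end{equation}
In particular $\bbf\ne0$.

\smallskip
\noindent\underline{Step I (The weight on each ray).} For $h(z)>0$ consider
\[
\Psi(z,c):=\int_0^{\tau(z)}e^{s-c\cdot T(z,s)}\,ds-c\cdot T(z,0),\qquad c\in\BR^{N+1}.
\]
By \eqref{neg}, the Hessian of $\Psi$ in $c$ is positive definite, and $\Psi\to+\infty$ along every half-line from the origin. Thus $\Psi(z,\cdot)$ has a unique minimum point $c(z)$, which is smooth on $\{h>0\}$ by the implicit function theorem. Put $q(z,s)=c(z)\cdot T(z,s)$ if $h(z)>0$, put $q(z,s)=0$ otherwise, and define
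\begin{equation}\label{weight}
w(z,t):=1+\int_0^te^{s-q(z,s)}\,ds .
\end{equation}
For $h(z)>0$, Fubini's theorem gives
\begin{equation}\label{vanish}
\int_0^{\tau}\bt\,Fw\,dt=T(z,0)+\int_0^{\tau}e^{s-q}\,T\,ds=-\nabla_c\Psi(z,c(z))=0 .
\end{equation}
For $h(z)=0$ the left side vanishes too, since $F(z,\cdot)=0$.

\smallskip
\noindent\underline{Step II (Smoothness at the grazing rays).} Suppose that $2^{-j}\le h(z)\le2^{1-j}$ with $j$ large. Put $S=T/\eps_j$ and $b(z)=\eps_jc(z)$. Then $E(z,b(z))=0$, where
\[
E(z,b):=S(z,0)+\int_0^{\tau(z)}e^{s-b\cdot S(z,s)}S(z,s)\,ds=-\nabla_b\big[\Psi(z,b/\eps_j)\big].
\]
By Proposition \ref{upper}, all $\partial_z^\alpha E(z,0)$ are negligible. The same proposition gives a ball $|b|\le2^{-Cj}$ on which $|b\cdot S|\le1$ and each derivative of $E$ is tempered. On this ball \eqref{lower} and the Cauchy--Schwarz inequality give $-\partial_bE\ge2^{-Cj}\,\mathrm{Id}$. Hence the radial derivative of $\Psi$ is positive in the part of the ball where $|b|>2^{Cj}|E(z,0)|$. For large $j$, convexity now yields $|b(z)|\le2^{Cj}|E(z,0)|$, so that $b(z)$ is negligible.

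We show by induction on $|\alpha|$ that $\partial^\alpha b$ is negligible. Differentiation of $E(z,b(z))=0$ expresses $-\partial_bE\,\partial^\alpha b$ as the sum of $(\partial_z^\alpha E)(z,b(z))$ and of products of derivatives of $E$ with one or more lower order derivatives of $b$. The first term is negligible, because $\partial_z^\alpha E(z,0)$ and $b(z)$ are. The others are negligible by the induction hypothesis. Since $(\partial_bE)^{-1}$ is tempered, the claim follows.

Consequently $q=b\cdot S$ and all its derivatives tend to zero as $h(z)\to0^+$. A smooth function on an open set, all of whose derivatives tend to zero at the boundary, remains smooth when extended by zero. Thus $q$ and $w$ are smooth.

\smallskip
\noindent\underline{Step III (The attenuation).} Define $a(\dot\gamma_z(t)):=\partial_tw(z,t)/w(z,t)$. By \eqref{weight} it is positive. On the rays which miss $U$ we have $w=e^t$ and $a=1$, so $a$ extends smoothly to $S\partial M$ by the value $1$. The exponential factor in \eqref{Iaf} equals $w(z,t)/w(z,\tau(z))$. Therefore \eqref{vanish} says that $I_a^0\bbf=\dots=I_a^N\bbf=0$. This proves the theorem for even $m$.

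\smallskip
For odd $m$ we replace \eqref{source} by the $1$-form
\[
f:=\sum_{j\ge j_0}\sum_{i=1}^J\eps_j\psi_j\chi_i\cos(\lambda_{ij}\phi_i)\,d\phi_i-d\eta,\qquad \eta:=\sum_{l=1}^L(-R)^l\eta_l .
\]
We let $\bbf$ be the symmetrization of $f\otimes g^{\otimes(m-1)/2}$, and $F(z,t)=f(\dot\gamma_z(t))$. In Propositions \ref{shallow} and \ref{upper} the amplitudes acquire the smooth factors $d\phi_i(\dot\gamma_z)$. By \eqref{nonres}, the non-oscillating part of $F^2$ is now at least $\frac12\delta^2\eps_j^2$, and both proofs are otherwise unchanged. In Proposition \ref{deep} an integration by parts gives
\[
G(s)=P(s)\,\eta(\gamma_z(s))+\int_s^{\tau}P'\eta\,dt+O(1).
\]
Take $l$ as in \eqref{goodl}. If $G\ge0$ on $[s_l,s_{l-1}]$, then on this interval
\[
\kappa\,\eta_l(\gamma_z(s))\le\frac CR+C\int_s^{s_{l-1}}\eta_l(\gamma_z(t))\,dt .
\]
Gronwall's inequality gives $\eta_l\le C/R$ there. For large $R$ this is false, since $\eta_l$ reaches the value $1$. Thus \eqref{neg} holds again, and Steps I--III apply as they stand. \qed

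\section{Proof of Theorems \ref{geom} and \ref{main}}

Now let $n=3$, and assume until Section \ref{sec:end} that $g\in\G$ has no strictly convex function.

\subsection{The core}
We call a compact set $K\subset M$ \emph{balanced} if no smooth function $\psi$ has $\Hess\psi>0$ at a local maximum point of $\psi|_K$. In checking this one may assume that the maximum is strict, by subtracting a small quadratic function.

\begin{lemma}\label{core}
There is a largest balanced set $K$. It is nonempty, connected, disjoint from $\partial M$, and totally convex: it contains every geodesic segment whose endpoints it contains.
\end{lemma}

\begin{proof}
The functions $v\mapsto\Hess\psi(v,v)$, $\psi\in C^\infty(M)$, form a subspace of $C(SM)$ which misses the open cone of positive functions. By the Hahn--Banach theorem some probability measure $\mu$ on $SM$ annihilates it. We claim that the projection $K_0$ of $\supp\mu$ to $M$ is balanced. If not, there are $x\in K_0$, a closed neighbourhood $B$ of $x$, and $\psi$ with $\Hess\psi>0$ on $B$ and $\psi<\psi(x)$ on $K_0\cap B\setminus\{x\}$. Choose $s<\psi(x)$ so that $K_0\cap B\cap\{\psi\ge s\}$ lies in the interior of $B$. Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,s]$ and $\beta'>0$ on $(s,\infty)$. Multiply $\beta(\psi)$ by a cutoff supported in $B$ and equal to $1$ near $K_0\cap B\cap\{\psi\ge s\}$. The Hessian of the product is nonnegative on $K_0$ and positive near $x$. This contradicts the choice of $\mu$.

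Let $K$ be the closure of the union of all balanced sets. Suppose that $x,B,\psi$ are as above, with $K$ in place of $K_0$. If a balanced set $K'$ comes close enough to $x$, then $\psi$ attains its maximum over $K'\cap B$ in the interior of $B$, which is impossible. So $K$ is balanced.

If $\rho$ is the distance to $\partial M$, then $\rho^2-\rho$ has positive Hessian on $\partial M$, and each boundary point is a local maximum of it. Hence $K\cap\partial M=\emptyset$. A function with positive Hessian has no local maximum in the interior of a geodesic segment. So the union of $K$ and a segment with endpoints in $K$ is balanced, and $K$ is totally convex. It is connected because any two points of $M$ are joined by a geodesic.
\end{proof}

The next lemma uses that $g$ is non-trapping. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{interior}
The set $K$ is the closure of its interior.
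\end{lemma}

We put $U:=\operatorname{int}K$, so that $\partial U=\partial K$. This boundary need not be smooth, and we use the following substitute for a direction of zero curvature.

\begin{lemma}\label{flat}
Let $x\in K$, and use normal coordinates centred at $x$. For each small $r>0$ there is a unit vector $e$ such that $\dist(te,K)=O(r^3)$, uniformly for $|t|\le r/4$.
\end{lemma}

\begin{proof}
On the closed ball $B_r$ the Christoffel symbols are $O(r)$. This has two consequences. First, a geodesic segment in $B_r$ deviates from its Euclidean chord by $O(r^3)$. By total convexity and induction, every convex combination of at most four points of $K\cap B_r$ lies within $O(r^3)$ of $K\cap B_r$. Second, there is a constant $A$ such that $\psi(y)=\omega\cdot y+Ar|y|^2$ has positive Hessian on $B_r$ for all unit vectors $\omega$ and all small $r$.

Since $K$ is balanced, $\psi$ attains its maximum over $K\cap B_r$ at some $y\in K\cap\partial B_r$. From $\psi(y)\ge\psi(0)$ we get $\omega\cdot y\ge-Ar^3$. As $\omega$ is arbitrary, the origin lies within $Ar^3$ of the convex hull of $K\cap\partial B_r$. By Carath\'eodory's theorem there are $y_0,\dots,y_3\in K\cap\partial B_r$ and a convex combination $\sum\mu_iy_i=O(r^3)$, with $\mu_0\ge1/4$. Take $e=y_0/r$. For $0\le t\le r$ the point $te$ belongs to $K$. For $-r/4\le t\le0$,
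\[
te=\frac{|t|}{\mu_0r}\sum_{i=1}^3\mu_iy_i+O(r^3),
\]
and the first term on the right is a convex combination of $0,y_1,y_2,y_3$.
\end{proof}

\subsection{The lenses}
At $x\in\partial K$ we call $\nu\in T_xM$ \emph{inward} if, in normal coordinates at $x$, there is $\kappa>0$ such that
\begin{equation}\label{inward}
y+s(\nu+b)\in U\qquad\text{for }y\in K,\ |y|<\kappa,\ 0<s<\kappa,\ |b|<\kappa .
\end{equation}
The zero vector is not inward, since $x\notin U$. Positive multiples of inward vectors are inward. So are sums, as one sees by making the two displacements one after the other.

Fix $r_0>0$ smaller than $\dist(K,\partial M)$ and than the injectivity radius at the points of $K$. If $|\nu|<r_0$ and $\exp_x\nu\in U$, then $\nu$ is inward. Indeed, for small $\kappa$ the point in \eqref{inward} has the form $\exp_y(s\nu')$, with $\nu'$ so close to $\nu$ that $\exp_y\nu'\in U$. By total convexity the point lies in $K$. Since $b$ ranges over an open set, it lies in $U$.

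By Lemma \ref{interior}, $\partial K$ is covered by finitely many open balls of radius $r_0$ with centres $p_i\in U$. Let $\beta$ be smooth, with $\beta'<0$ on $[0,r_0^2)$ and $\beta=0$ on $[r_0^2,\infty)$, and set
\[
\varphi:=\sum_i\beta\big(\dist(\cdot,p_i)^2\big).
\]
At $x\in\partial K$ the gradient of $\varphi$ is a combination, with positive coefficients, of those vectors $\exp_x^{-1}p_i$ for which $\dist(x,p_i)<r_0$. Hence $\nabla\varphi(x)$ is inward.

\subsection{Proof of Theorem \ref{geom}}
Fix $\epsilon>0$ so small that $g_\epsilon=e^{2\epsilon\varphi}g\in\G$. Fix $x\in\partial U$, put $\nu=\nabla\varphi(x)$, and work in $g$-normal coordinates at $x$. Constants may depend on $x$ and $\epsilon$, but not on $r$.

Let $e=e(r)$ be given by Lemma \ref{flat}. There is $c_0>0$ such that $\dist(e,\BR\nu)\ge c_0$ for all small $r$. Otherwise, after a change of sign, $e\to\nu/|\nu|$ along a sequence $r\to0$. Choose $y\in K$ with $y=-re/4+O(r^3)$. Then $0=y+s(\nu+b)$ with $s=r/(4|\nu|)$ and $b\to0$, and \eqref{inward} gives $x\in U$, which is false.

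We claim that $\Pi_x=\operatorname{span}(e,\nu)$ has the required property when $r$ is small. Let $v=\alpha_1e+\alpha_2\nu$ be a $g$-unit vector. Then $|\alpha_1|\le1/c_0$ and $\alpha_2$ is bounded. Reversing the geodesic if necessary, we may assume that $\alpha_2\ge0$. The $g_\epsilon$-geodesic tangent to $v$, parametrized by $g$-arclength, satisfies $\nabla_{\dot y}\dot y=\epsilon(\nabla\varphi-\langle\nabla\varphi,\dot y\rangle\dot y)$. Hence, uniformly in $v$,
\[
y(t)=t'v+\tfrac12\epsilon t^2\nu+O(t^3),\qquad t':=t-\tfrac12\epsilon t^2\langle\nu,v\rangle .
\]
Take $t=c_0r/8$. For small $r$ we have $0<t'\le2t$, so that $|t'\alpha_1|\le r/4$. By Lemma \ref{flat} there is $y_0\in K$ with $y_0=t'\alpha_1e+O(r^3)$. Therefore
\[
y(t)=y_0+s\nu+O(r^3),\qquad s:=t'\alpha_2+\tfrac12\epsilon t^2\ge\frac{\epsilon c_0^2r^2}{128}.
\]
Thus $y(t)=y_0+s(\nu+b)$, where $y_0$, $s$ and $b$ are all $O(r)$. By \eqref{inward}, $y(t)\in U$ when $r$ is small. So $U$ is screened for $g_\epsilon$.

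Finally, apply Lemma \ref{phases} to $g_\epsilon$. The unit vectors $v$ such that, for some $i$, $v$ lies over $\partial U\cap\supp\chi_i$ and $d\phi_i(v)=0$, form a compact set. By \eqref{nonres} the geodesics tangent to them meet the open set $U$. This remains true for all metrics $C^2$ close to $g_\epsilon$. Each $x\in\partial U$ lies in some $\supp\chi_i$, and $\ker d\phi_i(x)$ contains a plane. Hence $U$ is screened for those metrics as well. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec:end}
If (i) fails, then Theorems \ref{geom} and \ref{null} show that (iii) fails. It remains to recall why (i) implies (ii). We use the following local theorem of \cite{UV,PSUZ}. Let $\Omega$ be a smooth domain in a Riemannian manifold of dimension at least three, strictly convex at $p\in\partial\Omega$, and let $w$ be a smooth positive function on the unit tangent bundle. If the $w$-weighted integrals of $f\in C^\infty(\overline\Omega)$ vanish over all geodesic segments near $p$ with endpoints on $\partial\Omega$, then $f=0$ near $p$.

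Condition (i) is open, so it suffices to consider $g$ itself. Let $\psi$ be strictly convex and $I_a^0f=0$. Extend $g$ and $a$ to a slightly larger manifold of the same kind. Up to a positive factor depending only on the ray, the exponential in \eqref{Iaf} is then a smooth positive weight on $SM$. By the local theorem, $f$ vanishes near $\partial M$. Suppose that $f\ne0$, and let $p$ maximize $\psi$ on $\supp f$. Then $d\psi(p)\ne0$, since otherwise $p$ would be a strict local minimum of $\psi$ and hence isolated in $\supp f$. The domain $\{\psi<\psi(p)\}$ is strictly convex at $p$, and a geodesic which leaves it does not return. By the local theorem $f=0$ near $p$, a contradiction. \qed

\section{Conclusion}

For non-trapping three dimensional media with strictly convex boundary, and outside a closed nowhere dense set of metrics, there are two possibilities. Either a strictly convex function exists, and the zeroth moment determines a scalar source under every smooth attenuation. Or there is none, and for tensors of every order any prescribed number of momenta is annihilated by some smooth positive attenuation. In particular, an approach to boundary rigidity that relies on injectivity for all smooth positive weights cannot reach any open set of metrics beyond the convex foliation condition. It remains open what happens on the exceptional set in Corollary \ref{generic}, and which condition characterizes uniqueness for $n\ge4$, where Theorem \ref{null} still applies.

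\appendix
\section{Proof of Lemma \ref{interior}}\label{app}

We use the structure theorem of Cheeger and Gromoll \cite[Lemma 1.5 and Theorem 1.6]{CG}. The closed connected convex set $K$ is a topological submanifold of some dimension $k$, with a possibly empty boundary $bK$. The set $K^\circ=K\setminus bK$ is a smooth totally geodesic submanifold, dense in $K$. A short geodesic segment from a point of $K^\circ$ to a point of $K$ lies in $K^\circ$, except possibly for its endpoint. We have to exclude $k\le2$.

A point is not balanced. Neither is a geodesic segment, since an endpoint is a local maximum of the squared distance to a nearby point of the segment. If $k\ge1$ and $bK=\emptyset$, then $K$ contains a trapped geodesic. This leaves the case $k=2$, $bK\ne\emptyset$. We show that $bK$ then consists of closed geodesics, which again contradicts $g\in\G$.

Let $x\in bK$, and take $o\in K^\circ$ close to $x$. Near $x$, the set $K$ lies in the smooth surface $\Sigma$ swept out by the short geodesics tangent to $K^\circ$ at $o$, and $K^\circ$ is open in $\Sigma$. The second fundamental form of $\Sigma$ vanishes on $K^\circ$, and hence on $K$. Let $\pi$ be the nearest point projection onto $\Sigma$. If a function $\psi$ on $\Sigma$ has positive intrinsic Hessian at a point of $K$, then $\psi\circ\pi+\dist(\cdot,\Sigma)^2$ has positive Hessian in $M$ at that point. So near $x$ the set $K$ is balanced as a subset of $\Sigma$, and we work in $\Sigma$ from now on.

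Let $A$ be a short arc of $bK$ containing $x$ in its interior. Choose geodesic parallel coordinates $(t,u)$, in which the lines $u=\mathrm{const}$ are unit speed geodesics, one endpoint of $A$ is the origin, and the other lies on $u=0$. The Christoffel symbols are bounded independently of $A$, and $\Gamma(\partial_t,\partial_t)=0$. Suppose that $A$ is not contained in $\{u=0\}$, say $u>0$ somewhere on $A$. For small $\mu>0$, the function $\psi=u+\mu t^2$ attains its maximum over $A$ at an interior point $y$ of $A$. The vector $V=\partial_t-2\mu t\,\partial_u$ spans $\ker d\psi$, and
\begin{equation}\label{level}
\Hess\psi(V,V)=2\mu\,(1+O(|t|))>0\quad\text{at }y,
\end{equation}
provided that $A$ is short enough.

Let $D$ be the part of a small neighbourhood of $y$ in $\Sigma$ where $\psi>\psi(y)$. We may take $D$ connected and disjoint from $bK$. Then $D\cap K$ is both open and closed in $D$, so either $D\cap K=\emptyset$ or $D\subset K^\circ$. In the first case $y$ is a local maximum point of $e^{\Lambda\psi}$ on $K$. By \eqref{level} this function has positive Hessian at $y$ for large $\Lambda$, which is impossible. In the second case, \eqref{level} shows that a short geodesic of $\Sigma$ tangent to $V$ at $y$ lies in $D$, except for $y$ itself. Being contained in $K$, it is a geodesic of $M$. Its endpoints are in $K^\circ$, so $y\in K^\circ$, which is also impossible. Hence $A$ is a geodesic segment, and the compact curve $bK$ is a union of closed geodesics. \qed

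\begin{thebibliography}{99}

\bibitem{Amar} S.~Amar, \textit{A simple manifold with no convex foliation in three dimensions and above}, arXiv:2611.39351.

\bibitem{ABK} E.~V.~Arbuzov, A.~L.~Bukhgeim and S.~G.~Kazantsev, \textit{Two-dimensional tomography problems and the theory of A-analytic functions}, Siberian Adv. Math. \textbf{8} (1998), 1--20.

\bibitem{Boman} J.~Boman, \textit{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. \textbf{61} (1993), 395--401.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \textit{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem{Finch} D.~V.~Finch, \textit{Uniqueness for the attenuated X-ray transform in the physical range}, Inverse Problems \textbf{2} (1986), 197--203.

\bibitem{FSU} B.~Frigyik, P.~Stefanov and G.~Uhlmann, \textit{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. \textbf{18} (2008), 89--108.

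\bibitem{FOST} H.~Fujiwara, D.~Omogbhe, K.~Sadiq and A.~Tamasan, \textit{Inversion of the attenuated momenta ray transform of planar symmetric tensors}, arXiv:2309.00499.

\bibitem{GN} F.~O.~Goncharov and R.~G.~Novikov, \textit{A breakdown of injectivity for weighted ray transforms in multidimensions}, Ark. Mat. \textbf{57} (2019), 333--371.

\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson, \textit{Geometric plurisubharmonicity and convexity: an introduction}, Adv. Math. \textbf{230} (2012), 2428--2456.

\bibitem{MQ} A.~Markoe and E.~T.~Quinto, \textit{An elementary proof of local invertibility for generalized and attenuated Radon transforms}, SIAM J. Math. Anal. \textbf{16} (1985), 1114--1119.

\bibitem{Michel} R.~Michel, \textit{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. \textbf{65} (1981), 71--83.

\bibitem{Novikov} R.~G.~Novikov, \textit{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. \textbf{40} (2002), 145--167.

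\bibitem{PSUZ} G.~P.~Paternain, M.~Salo, G.~Uhlmann and H.~Zhou, \textit{The geodesic X-ray transform with matrix weights}, Amer. J. Math. \textbf{141} (2019), 1707--1750.

\bibitem{SaloUhlmann} M.~Salo and G.~Uhlmann, \textit{The attenuated ray transform on simple surfaces}, J. Differential Geom. \textbf{88} (2011), 161--187.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, \textit{An inverse source problem in optical molecular imaging}, Anal. PDE \textbf{1} (2008), 115--126.

\bibitem{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy, \textit{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. \textbf{194} (2021), 1--95.

\bibitem{UV} G.~Uhlmann and A.~Vasy, \textit{The inverse problem for the local geodesic ray transform}, with an appendix by H.~Zhou, Invent. Math. \textbf{205} (2016), 83--120.

\bibitem{Two} \textit{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

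\bibitem{Surfaces} \textit{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.

\end{thebibliography}
\end{document}
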